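\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb{I}}
\newcommand{\cir}{\mathbb{T}^1}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\Bimod}{\operatorname{Bimod}}

\begin{document}

\title[Stochastic bimodal circle maps]{The optimal arithmetic condition for stochastic bimodal circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bimodal degree one circle maps whose periodic orbits are repelling and whose rotation interval has irrational endpoints. We determine exactly the rotation intervals for which all such maps, with given critical orders, preserve an absolutely continuous probability measure, and those for which none does. For the remaining intervals both behaviours occur. They are told apart by one real scaling constant at each critical point, and these constants can be prescribed freely. For critical points of order $\ell$, a Diophantine condition with exponent $\beta$ guarantees the existence of the measure if and only if $\beta<1/(\ell-1)$. We also show that the large derivatives condition is purely arithmetic, and that it fails for almost every rotation interval.
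\end{abstract}

\maketitle

\section{Introduction}

A map of the interval or of the circle is called \emph{stochastic} if it preserves a probability measure which is absolutely continuous with respect to the Lebesgue measure. Since the work of Jakobson \cite{Ja}, this property has been studied through the recurrence of the critical orbits. The general sufficient conditions are metric, such as the growth of the derivatives at the critical values \cite{BRSS}, and Bruin \cite{Br} showed that being stochastic is not a topological invariant of unimodal maps.

When the critical orbits are ordered like orbits of rotations, one may ask how much is decided by the continued fractions of the angles. Crovisier, Guarino and Palmisano \cite{CGP} studied this question for bimodal circle maps. They characterized the stochastic maps by the convergence of two series involving the closest returns of the critical points. They deduced that a Diophantine condition with a small exponent is sufficient, and that some Liouville numbers are an obstruction. They left open the optimal arithmetic condition, and the relation between their criterion and the growth of derivatives. In this paper we settle both problems.

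\subsection{Our setting}
Let $f$ be a continuous degree one map of $\cir=\mathbb{R}/\mathbb{Z}$, let $\tilde f$ be a lift, and let $[\rho^-,\rho^+]$ be its rotation interval. We work in the class introduced in \cite{CGP}.

\begin{definition}
Given $\ell^-,\ell^+>1$, we write $f\in\Bimod(\ell^-,\ell^+)$, or simply $f\in\Bimod$, when the following holds.
\begin{description}
\item[(A1)] The map $f$ has exactly two critical points $c^+,c^-$ and is $C^2$ away from them, with $Df<0$ on $(c^+,c^-)$ and $Df>0$ on $(c^-,c^+)$. Near $c^\pm$ one has $\tilde f=\tilde f(c^\pm)\mp|\psi^\pm|^{\ell^\pm}$, where $\psi^\pm$ is a $C^2$ diffeomorphism vanishing at $c^\pm$.
\item[(A2)] Both $\rho^-$ and $\rho^+$ are irrational.
\item[(A3)] Every periodic orbit of $f$ is hyperbolic repelling.
\end{description}
\end{definition}

Such a map is $C^2$ on the whole circle when $\ell^\pm\geq2$. The Arnol'd maps $x\mapsto x+a\sin(2\pi x)+\omega$, $a>1/2\pi$, which satisfy (A2) belong to $\Bimod(2,2)$.

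The reflected map $f^*(x)=-f(-x)$ belongs to $\Bimod(\ell^+,\ell^-)$, has rotation interval $[-\rho^+,-\rho^-]$, and has its local maximum at $-c^-$. Statements about $c^-$ are thus obtained by applying to $f^*$ the statements about $c^+$.

\subsection{Basic definitions}
Let $\rho=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. Thus $q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The number $\rho$ is \emph{Diophantine with exponent} $\beta$ if $\inf_{q\geq1,\,p}q^{1+\beta}|q\rho-p|>0$, that is, if $q_{n+1}=O(q_n^{1+\beta})$.

\begin{definition}\label{defQ}
For $\ell>1$, the \emph{deformed denominators} $Q_n=Q_n(\rho,\ell)$ are given by $Q_{-1}=0$, $Q_0=1$ and
\begin{align*}
Q_{2k+1}&=a_{2k+1}Q_{2k}+\ell^{-a_{2k}}Q_{2k-1},\\
Q_{2k+2}&=\sigma_kQ_{2k+1}+Q_{2k},\qquad\text{where }\ \sigma_k=\ell^{-1}+\ell^{-2}+\dots+\ell^{-a_{2k+2}}.
\end{align*}
The \emph{threshold} of $\rho$ is
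$$\theta_\ell(\rho)=\limsup_{k\to\infty}\frac{\log q_{2k}}{Q_{2k}}\in[0,\infty].$$
\end{definition}

For $\ell=1$ these relations would define the usual denominators. Given $\rho^\pm$ and $\ell^\pm$ we put
$$\theta^+=\theta_{\ell^+}(\rho^+),\qquad \theta^-=\theta_{\ell^-}(-\rho^-).$$

\begin{definition}
Let $f\in\Bimod(\ell^-,\ell^+)$, let $q_n$ be the denominators of $\rho^+$, and set $\delta_k(f)=\dd\big(f^{q_{2k-1}}(c^+),c^+\big)$. The \emph{scaling constants} of $f$ are
$$\kappa^+(f)=\lim_{k\to\infty}\frac{-\log\delta_k(f)}{Q_{2k}(\rho^+,\ell^+)},\qquad\kappa^-(f)=\kappa^+(f^*).$$
\end{definition}

The existence of these limits is part of Theorem \ref{thmA}. Finally, Definition \ref{defS} associates to each triple $(\rho,\ell,\kappa)$, with $\kappa>0$, a recursively defined sequence $S_n=S_n(\rho,\ell,\kappa)$. It satisfies
\begin{equation}\label{SQ}
S_{2k}=\kappa\,Q_{2k}+O(\log^2Q_{2k}),
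\end{equation}
and we set
$$\mathcal{B}(\rho,\ell,\kappa)=\sum_{k\geq1}q_{2k}\,e^{-S_{2k}}.$$

\subsection{Statements of the main results}
Our starting point is the following criterion.

\begin{theorem}[{\cite[Theorem 1]{CGP}}]\label{cgp}
A map $f\in\Bimod$ is stochastic if and only if the series $\sum_kq_{2k}\delta_k(f)$ and the corresponding series for $f^*$ both converge. In this case the absolutely continuous invariant probability is unique, ergodic, hyperbolic and equivalent to the Lebesgue measure.
\end{theorem}

Graczyk \cite{Gr} proved that, up to multiplicative constants, $-\log\delta_k$ lies between
$$\prod_{j<k}\Big(1+\frac{a_{2j+1}}{\ell^+}\Big)\quad\text{and}\quad\prod_{j<k}\Big(1+\frac{\ell^++1}{\ell^+-1}\,a_{2j+1}\Big).$$
The ratio of these two bounds grows exponentially with $k$. Our first result determines $\log\delta_k$ up to a bounded additive error. This reduces the infinitely many distances in Theorem \ref{cgp} to two real numbers.

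\begin{maintheorem}\label{thmA}
For every $f\in\Bimod(\ell^-,\ell^+)$ the scaling constants $\kappa^\pm=\kappa^\pm(f)$ exist and belong to $(0,\infty)$, and
$$-\log\delta_k(f)=S_{2k}(\rho^+,\ell^+,\kappa^+)+O(1).$$
The map $f$ is stochastic if and only if $\mathcal{B}(\rho^+,\ell^+,\kappa^+)$ and $\mathcal{B}(-\rho^-,\ell^-,\kappa^-)$ are both finite.

In particular, $f$ is stochastic if $\kappa^+>\theta^+$ and $\kappa^->\theta^-$, and it is not stochastic if $\kappa^+<\theta^+$ or $\kappa^-<\theta^-$.
\end{maintheorem}

No further reduction is possible, because the two constants are free parameters.

\begin{maintheorem}\label{thmB}
Let $\rho^-<\rho^+$ be irrational, let $\ell^\pm>1$ and let $\kappa_0^\pm\in(0,\infty)$. There exists $f\in\Bimod(\ell^-,\ell^+)$ with rotation interval $[\rho^-,\rho^+]$ such that $\kappa^-(f)=\kappa_0^-$ and $\kappa^+(f)=\kappa_0^+$. It can be chosen with negative Schwarzian derivative, and real analytic if $\ell^\pm$ are even integers.
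\end{maintheorem}

Together, these two results solve the arithmetic problem.

\begin{maintheorem}\label{thmC}
Let $\rho^-<\rho^+$ be irrational, let $\ell^\pm>1$, and put $\Theta=\max\{\theta^-,\theta^+\}$. Consider the maps in $\Bimod(\ell^-,\ell^+)$ with rotation interval $[\rho^-,\rho^+]$.
\begin{enumerate}
\item If $\Theta=0$, all of them are stochastic.
\item If $0<\Theta<\infty$, some of them are stochastic and some are not.
\item If $\Theta=\infty$, none of them is stochastic.
\end{enumerate}
Moreover, $\theta_\ell$ vanishes at all the Diophantine numbers with exponent $\beta$ if and only if $\beta<1/(\ell-1)$. For each $\beta>1/(\ell-1)$ it is infinite at some of them.
\end{maintheorem}

With $\ell=\max\{\ell^-,\ell^+\}$, the sufficient condition obtained in \cite{CGP} is $\beta<\sqrt{1+1/(2\ell)}-1$. In the Arnol'd family this reads $\beta<0.118\ldots$, whereas the critical exponent is $1$.

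By \cite{BRSS}, a sufficiently smooth multimodal map with repelling periodic orbits is stochastic when it has \emph{large derivatives}, that is, when $|Df^n(f(c))|\to\infty$ for each critical point $c$. It is asked in \cite[Remark 1.6]{CGP} whether the converse holds in $\Bimod$. It almost never does.

\begin{maintheorem}\label{thmD}
Let $f\in\Bimod(\ell^-,\ell^+)$ and let $a_n$ be the partial quotients of $\rho^+$. Then
$$\lim_{n\to\infty}|Df^n(f(c^+))|=\infty\iff\lim_{k\to\infty}(\ell^+)^{-a_{2k}}Q_{2k}(\rho^+,\ell^+)=\infty.$$
For Lebesgue almost every pair $\rho^-<\rho^+$, every $f\in\Bimod$ with rotation interval $[\rho^-,\rho^+]$ is stochastic and satisfies $\liminf_n|Df^n(f(c))|<\infty$ at both critical points.
\end{maintheorem}

\begin{remark}
Several ingredients have predecessors. Recursive inequalities for the scalings of circle maps with a flat interval, with coefficients like those of Definition \ref{defQ}, go back to Graczyk, Jonker, \'Swi\c{a}tek, Tangerman and Veerman \cite{GJSTV}; see also \cite{Ta}. For Fibonacci combinatorics, invariants analogous to $\kappa^+$ were found by Lyubich and Milnor \cite{LM} for unimodal maps, and by Martens and Palmisano \cite{MP} and Palmisano and Tangue \cite{PT} for maps with a flat interval. Here the estimates must be two-sided and uniform in the partial quotients, since the transition takes place at numbers of unbounded type. For unimodal maps with rotation-like combinatorics, separate sufficient conditions for existence and for non-existence of the measure were given by Bl\'e \cite{Bl} and by Olivares-Vinales \cite{OV}.
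\end{remark}

The proof of Theorem \ref{thmA} follows two quantities: the distance of a closest return, and the derivative at the critical value at that time. Their logarithms obey the linear relations of Definition \ref{defQ}, up to an error created by the iteration of maps close to $z\mapsto1+tz^\ell$. We first bound this error, which gives $\kappa^+$. We then compute it, including along almost parabolic passages, which gives $S_{2k}$. For Theorem \ref{thmB} we let the critical points behave as if they had a different order on a long but finite range of scales. From \cite{CGP} we use Theorem \ref{cgp} and one distortion estimate. Graczyk's bounds are not used.

\subsection{Organization of the paper}
Section \ref{prel} deals with upper maps and deformed denominators. The scaling constants are constructed in Section \ref{geom} and the sequence $S_n$ in Section \ref{second}. Theorem \ref{thmB} is proved in Section \ref{realize}, and Theorems \ref{thmA}, \ref{thmC} and \ref{thmD} in Section \ref{proofs}.

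\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$ for a constant $C>0$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants never depend on the level $k$. When $k$ is fixed we abbreviate
$$a=a_{2k+1},\qquad b=a_{2k+2}.$$
Arcs $[x,y]\subset\cir$ are positively oriented. We write $c$, $\rho$, $\ell$ for $c^+$, $\rho^+$, $\ell^+$, and we use the same letter for a point and for a lift of it.

\subsection{Upper maps}\label{upper}
Let $f\in\Bimod$. The upper map $\tilde g(x)=\max_{y\leq x}\tilde f(y)$ is non-decreasing and has rotation number $\rho$ (see \cite{Mi}). The circle map $g$ is constant on an arc $\II^+=[c,d^+]$ containing $\II=[c^+,c^-]$, and it equals $f$ elsewhere. In the same way, the lower map $\min_{y\geq x}\tilde f(y)$ has rotation number $\rho^-$ and is constant on an arc $\II^-=[d^-,c^-]\supset\II$. By (A2), the orbit of $c^\pm$ never returns to $\II^\pm$.

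Let $h$ be the monotone semi-conjugacy from $g$ to the rotation by $\rho$, with $h(c)=0$. For $n\geq0$ we put $c_n=f^n(c)$, and we denote by $c_{-n}$ the left endpoint of the arc $g^{-n}(\II^+)$. This arc is sent homeomorphically onto $\II^+$ by $f^n$. For all $n\in\mathbb{Z}$ we have $f(c_n)=c_{n+1}$ and $h(c_n)=n\rho$. Hence the points $c_n$ are ordered like the points $n\rho$.

Put $\alpha_n=|q_n\rho-p_n|$. Recall that $q_n\rho-p_n=(-1)^n\alpha_n$, that $\alpha_{n-1}=a_{n+1}\alpha_n+\alpha_{n+1}$, and that for $n\geq1$,
\begin{equation}\label{best}
\dd(i\rho,0)>\alpha_n\quad\text{whenever }0<i<q_{n+1},\ i\neq q_n.
\end{equation}

\begin{lemma}\label{denjoy}
The length of the arc $[c_{q_{2k-1}},c]$ decreases to zero.
\end{lemma}

\begin{proof}
The points $c_{q_{2k-1}}$ converge monotonically to the left endpoint $c'$ of $h^{-1}(0)$. Suppose that $c'\neq c$, and replace $g$ on $[c',d^+]$ by the affine map with the same boundary values. We obtain a piecewise $C^2$ homeomorphism whose derivative is bounded away from zero, and $h$ still semi-conjugates it to the rotation. As $h$ is not injective, this contradicts Denjoy's theorem for piecewise smooth homeomorphisms \cite[Chapter VI]{He}.
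\end{proof}

From now on $\delta_k$ denotes the length of this arc. It agrees with $\delta_k(f)$ for large $k$.

\subsection{Deformed denominators}
Set $R_k=Q_{2k+2}/Q_{2k}$ and $T_k=\ell^{-a_{2k}}Q_{2k-1}/Q_{2k}$. Then $T_0=0$ and
\begin{equation}\label{RT}
R_k=1+\sigma_k(a+T_k),\qquad T_{k+1}=\frac{\ell^{-b}(a+T_k)}{R_k}.
\end{equation}
Since $\ell^{-1}\leq\sigma_k=(1-\ell^{-b})/(\ell-1)$, we get
\begin{equation}\label{Rbounds}
0\leq T_{k+1}\leq\ell^{1-b}\leq1,\qquad 1+\frac a\ell\leq R_k\leq1+\frac{2a}{\ell-1}.
\end{equation}

\begin{lemma}\label{compare}
If $1<\ell<\ell'$, then $Q_{2k}(\rho,\ell')/Q_{2k}(\rho,\ell)\to0$.
\end{lemma}

\begin{proof}
Primes refer to $\ell'$. The identity $1/T_{k+1}=\ell^b/(a+T_k)+1+\ell+\dots+\ell^{b-1}$ gives $T_k'\leq T_k$ by induction. Moreover $\sigma_k'\leq(\ell/\ell')\sigma_k$, so that $R_k'-1\leq(\ell/\ell')(R_k-1)$. As $R_k\geq1+1/\ell$, it follows that $R_k'/R_k\leq1-(1-\ell/\ell')/(\ell+1)$ for every $k$.
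\end{proof}

The next lemma says that approximate solutions of the linear relations stay close to multiples of $Q_{2k}$.

\begin{lemma}\label{linear}
Let $u_k,w_k,y_k$ be real numbers, and let $M_k\geq|u_{k_1}|+|w_{k_1}|$ be a non-decreasing sequence. Assume that for $k_1\leq k<k_2\leq\infty$,
$$|y_k-w_k-au_k|\leq aM_k,\qquad|u_{k+1}-u_k-\sigma_ky_k|\leq M_k,\qquad|w_{k+1}-\ell^{-b}y_k|\leq M_k.$$
Then, for these $k$ and with a constant which is locally bounded in $\ell>1$,
$$\left|\frac{u_{k+1}}{Q_{2k+2}}-\frac{u_k}{Q_{2k}}\right|\lesssim\frac{M_k}{Q_{2k}}.$$
\end{lemma}

\begin{proof}
Put $z_k=w_k-T_ku_k$ and $N_k=y_k-(a+T_k)u_k$, so that $|N_k|\leq|z_k|+aM_k$. From \eqref{RT} and the identity $\ell^{-b}-\sigma_kT_{k+1}=\ell^{-b}/R_k$ we obtain
$$u_{k+1}=R_ku_k+\sigma_kN_k+O(M_k),\qquad z_{k+1}=\ell^{-b}N_k/R_k+O(M_k).$$
By \eqref{Rbounds}, $|z_{k+1}|\leq\ell^{-1}|z_k|+O(M_k)$, and therefore $|z_k|\lesssim M_k$. Hence $|u_{k+1}-R_ku_k|\lesssim aM_k\lesssim R_kM_k$. It remains to divide by $Q_{2k+2}=R_kQ_{2k}$.
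\end{proof}

\section{Geometry of the closest returns}\label{geom}

\subsection{Distortion hypotheses}\label{hyp}
In view of Theorem \ref{thmB}, we allow the order of the critical point to change at some scale, and we keep track of the constants. Let $1<\ell_1\leq\ell_2$, let $\ell,\ell'\in[\ell_1,\ell_2]$ and $\tau\in(0,1]$, and set
$$P(x)=x^{\ell-1}\max\{x,\tau\}^{\ell'-\ell}.$$
For $0<x\leq x'$ we have
\begin{equation}\label{P}
(x'/x)^{\ell_1-1}\leq P(x')/P(x)\leq(x'/x)^{\ell_2-1}.
\end{equation}
We assume that $f\in\Bimod$ satisfies the following, for some $K\geq1$ and $0<r<\min\{|\II^+|,1/4\}$.
\begin{description}
\item[(H1)] One has $|Df|\leq K$ and, for $0<x\leq r$,
$$K^{-1}\leq\frac{Df(c-x)}{P(x)}\leq K,\qquad\frac{|D^2f(c-x)|}{Df(c-x)}\leq\frac Kx.$$
\item[(H2)] For every $n\geq1$, some neighbourhood $V_n$ of $c_{-n}$ is sent by $f^n$ onto $[c-r,c+r]$ as an increasing diffeomorphism, and for $x,y\in V_n$,
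$$|\log Df^n(x)-\log Df^n(y)|\leq K\dd(f^n(x),f^n(y)).$$
\end{description}

\emph{Every $f\in\Bimod$ satisfies these hypotheses with $\ell'=\ell$}, that is, with $P(x)=x^{\ell-1}$. Indeed, (H1) follows from (A1). For (H2) we use \cite[Propositions 3.1 and 4.3]{CGP}: there are a neighbourhood $W$ of $\II$ and a constant $D$ such that, if a point first enters $\II$ at time $n$, then $f^n$ sends a neighbourhood of this point diffeomorphically onto $W$, with $|Df^n(x)/Df^n(y)|\leq1+D\dd(f^n(x),f^n(y))$. This applies to $c_{-n}$, whose orbit avoids $\II^+$ before time $n$.

We call $(\ell_1,\ell_2,K,r)$ the \emph{data}. We shall use (H2) through the following observation.

\begin{lemma}\label{pull}
Let $J$ be an arc with right endpoint $c_{-n}$, such that $h(J)$ has length $\alpha$. Assume that $i\rho\notin[-\alpha,0]$ modulo $1$ for $1\leq i\leq n$, and that $|g^n(J)|\leq r$. Then $J\subset V_n$.
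\end{lemma}

\begin{proof}
For $0\leq j<n$ the arc $h(J)=[-n\rho-\alpha,-n\rho]$ does not contain $-j\rho$, so $J$ is disjoint from $g^{-j}(\II^+)$. Thus $f^n=g^n$ is an increasing diffeomorphism from $J$ into $[c-r,c]$.
\end{proof}

\subsection{The two return maps}
Let $s_k$ be the length of $[c_{-q_{2k}},c]$, so that $s_{k+1}<\delta_{k+1}<s_k<\delta_k$. We introduce the derivatives
$$D_k=Df^{q_{2k}}(c_{-q_{2k}}),\qquad\Lambda_k=Df^{q_{2k-1}-1}(c_1),$$
and the logarithmic variables
\begin{equation*}
\begin{aligned}
u_k&=-\log s_k,&\qquad e_k&=\log(D_ks_k),\\
w_k&=\log\big(\Lambda_kP(s_k)\big),&\qquad y_k&=\log\big(\Lambda_{k+1}P(s_k)\big).
\end{aligned}
\end{equation*}
In this subsection we assume that $k\geq2$ and $\delta_k\leq\varepsilon_0$. The small number $\varepsilon_0<r/2$ and all the constants depend only on the data.

\begin{lemma}\label{even}
One has $Df^{q_{2k}}\asymp D_k$ on $J=[c_{q_{2k-1}},c_{-q_{2k}}]$. Moreover $e_k\geq-C$, $\delta_k\leq s_k(1+Cs_k)\leq2s_k$, and
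\begin{equation}\label{yk}
y_k=w_k+a\big(u_k+e_k+O(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
The arc $h(J)$ has length $\alpha_{2k-1}-\alpha_{2k}$, and $g^{q_{2k}}(J)=[c_{q_{2k-1}+q_{2k}},c]$ has length at most $\delta_k$. By \eqref{best} and Lemma \ref{pull}, $J\subset V_{q_{2k}}$. This proves the first assertion and shows that $\delta_k-s_k=|J|\lesssim\delta_k/D_k$.

The part of $V_{q_{2k}}$ which is sent onto $[c,c+r]$ lies in $g^{-q_{2k}}(\II^+)\subset[c_{-q_{2k}},c]$. Hence $D_ks_k\gtrsim1$, and then $\delta_k-s_k\lesssim\delta_ks_k$.

Finally, the points $c_{q_{2k-1}+jq_{2k}}$ with $0\leq j<a$ belong to $J$, and
$$\Lambda_{k+1}=\Lambda_k\prod_{j=0}^{a-1}Df^{q_{2k}}(c_{q_{2k-1}+jq_{2k}}).$$
Since $\log D_k=u_k+e_k$, this gives \eqref{yk}.
\end{proof}

We now express $f^{q_{2k+1}}$ in terms of the distance to $c$:
$$F(x)=c+p_{2k+1}-\tilde f^{q_{2k+1}}(c-x).$$
We have $F(0)=\delta_{k+1}$. Moreover $F(x)>x$ for every $x$, because $\tilde f^n\leq\tilde g^n$ for all $n$ and $\rho<p_{2k+1}/q_{2k+1}$. For $0\leq j\leq b$, let $x_j$ be the length of $[c_{-q_{2k+2}+jq_{2k+1}},c]$. Then
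$$s_{k+1}=x_0<x_1<\dots<x_b=s_k,\qquad F(x_j)=x_{j+1}.$$
The chain rule gives $D_{k+1}=D_k\prod_{j<b}F'(x_j)$, that is,
\begin{equation}\label{ek}
e_{k+1}-e_k=\sum_{j=0}^{b-1}\log\frac{x_jF'(x_j)}{x_{j+1}}.
\end{equation}

\begin{lemma}\label{odd}
For $0<x\leq x_{b-1}$ one has
\begin{equation}\label{F}
F'(x)\asymp\Lambda_{k+1}P(x),\qquad F(x)-\delta_{k+1}\asymp\Lambda_{k+1}\,xP(x),
\end{equation}
and the total variation of $\log F'-\log Df(c-\cdot)$ on $(0,x]$ is at most $KF(x)$. Moreover $w_{k+1}\geq-C$.
\end{lemma}

\begin{proof}
Let $n=q_{2k+1}-1$ and $J=[c_{-q_{2k}-n},c_{-n}]$. The arc $h(J)$ has length $\alpha_{2k}$, and $|g^n(J)|=s_k$. By \eqref{best} and Lemma \ref{pull}, $J\subset V_n$. As $\alpha_{2k+1}<\alpha_{2k}$, the arc $J$ contains $[c_{-q_{2k}-n},c_1]=f([c-x_{b-1},c])$.

Let $X\in[x_{b-1},r]$ be maximal such that $f([c-X,c])\subset V_n$. We have $F'(x)=Df^n(f(c-x))\,Df(c-x)$ and $Df^n(c_1)=\Lambda_{k+1}$. Therefore (H1), (H2) and \eqref{P} give \eqref{F} and the bound on the variation, for all $x\in(0,X]$.

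Write $\delta=\delta_{k+1}$. We claim that $F(x)\geq2\delta$ for $x=\min\{X,2\delta\}$. If $x=2\delta$, this follows from $F(x)>x$. Otherwise $X<r$, so $f(c-X)$ is the left endpoint of $V_n$ and $F(X)=r\geq2\delta$. Now \eqref{F} yields $\Lambda_{k+1}P(2\delta)\gtrsim1$. Since $\delta\leq2s_{k+1}$, we conclude that $w_{k+1}\geq-C$.
\end{proof}

\subsection{The recurrence relations}
Fix $k_0\geq3$ such that $\delta_{k_0-1}\leq\varepsilon_0$. In the next two statements the constants depend only on the data and on $q_{2k_0}$.

\begin{proposition}\label{rec}
One has $u_{k_0}\asymp1$ and, for all $k\geq k_0$:
\begin{enumerate}
\item $u_{k+1}-u_k\asymp y_k\asymp a\,u_k$;
\item $-C\leq w_k\leq Cu_k$ and $-C\leq e_k\leq C\log^2u_k$;
\item if $P$ is proportional to $x^{\hat\ell-1}$ on $[s_{k+1},s_k]$, where $\hat\ell\in\{\ell,\ell'\}$, then
$$w_{k+1}=\hat\ell^{-b}y_k+O(1),\qquad u_{k+1}=u_k+\frac{1-\hat\ell^{-b}}{\hat\ell-1}\,y_k+O(1).$$
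\end{enumerate}
\end{proposition}

\begin{proof}
Since $|Df|\leq K$ and $D_{k_0}s_{k_0}\gtrsim1$, the numbers $u_{k_0}$, $w_{k_0}$ and $e_{k_0}$ are bounded above. The lower bounds in (2) are already proved, with constants depending only on the data. For $\varepsilon_0$ small, \eqref{yk} therefore gives $y_k\geq au_k/2$. In particular $y_k$ is large.

\emph{Step 1: the orbit $(x_j)$.} Set $L_j=\log(\Lambda_{k+1}P(x_j))$. This sequence increases from $L_0=w_{k+1}\geq-C$ to $L_b=y_k$. Since $\delta_{k+1}/x_j\leq2\lesssim e^{L_j}$, we deduce from \eqref{F} that for $0\leq j<b$,
\begin{equation}\label{steps}
\log\frac{x_{j+1}}{x_j}=L_j+O(1),\qquad\frac{x_jF'(x_j)}{x_{j+1}}\asymp1.
\end{equation}
On the other hand, \eqref{P} gives
\begin{equation}\label{L}
(\ell_1-1)\log\frac{x_{j+1}}{x_j}\leq L_{j+1}-L_j\leq(\ell_2-1)\log\frac{x_{j+1}}{x_j}.
\end{equation}
Summing the left inequality, and using the right one for $j=b-1$ together with \eqref{steps}, we find
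$$(\ell_1-1)(u_{k+1}-u_k)-C\leq y_k\leq\ell_2(u_{k+1}-u_k)+C.$$
Thus $u_{k+1}-u_k\asymp y_k\gtrsim au_k$. In particular $u_k$ grows at least geometrically, and $w_{k+1}\leq y_k\lesssim u_{k+1}$.

Under the assumption of (3), we have $L_{j+1}-L_j=(\hat\ell-1)\log(x_{j+1}/x_j)$. Hence $L_j=\hat\ell^{-1}L_{j+1}+O(1)$, and so $L_0=\hat\ell^{-b}L_b+O(1)$ uniformly in $b$. As $u_{k+1}-u_k=(L_b-L_0)/(\hat\ell-1)$, this proves (3).

\emph{Step 2: the upper bound for $e_k$.} By \eqref{steps} and \eqref{L} there is $C_1\geq1$, depending only on the data, such that $L_j\geq C_1$ implies $L_{j+1}\geq\frac{1+\ell_1}2L_j$. Let $m$ be the largest index with $L_m\leq C_1$, or $m=0$ if there is none. Then $m<b$ and $b-m\lesssim\log y_k$. By \eqref{steps}, the terms of \eqref{ek} with $j\geq m$ contribute $O(\log y_k)$.

Suppose that $m\geq1$. Then $x_{m+1}\asymp x_m\asymp x_0$, by \eqref{steps} and \eqref{L}. By (H1) and Lemma \ref{odd}, the variation of $\log F'$ on $[x_0,x_m]$ is bounded. As the intervals $[x_j,x_{j+1}]$ have disjoint interiors, $F^m\colon[x_0,x_1]\to[x_m,x_{m+1}]$ has bounded distortion. Furthermore $x_1-x_0\geq F(x_0)-\delta_{k+1}\gtrsim x_0$. It follows that $(F^m)'(x_0)\lesssim1$. So the terms of \eqref{ek} with $j<m$ add up to $\log\big(x_0(F^m)'(x_0)/x_m\big)\leq C$.

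We have shown that $e_{k+1}\leq e_k+C\log u_{k+1}$. Since $k-k_0\lesssim\log u_k$, we get $e_k\leq C\log^2u_k$. This completes (2), and \eqref{yk} now gives $y_k\lesssim au_k$.
\end{proof}

\begin{corollary}\label{ratio}
Let $k_0\leq k_1\leq k_2\leq\infty$, and assume that $P$ is proportional to $x^{\hat\ell-1}$ on $[s_{k+1},s_k]$ for $k_1\leq k<k_2$. Put $v_k=u_k/Q_{2k}(\rho,\hat\ell)$. Then for all integers $k_1\leq k\leq k'\leq k_2$,
$$|\log v_{k'}-\log v_k|\lesssim\frac{u_{k_1}+\log^2u_k}{u_k}.$$
\end{corollary}

\begin{proof}
By \eqref{yk} and Proposition \ref{rec}, Lemma \ref{linear} applies with the exponent $\hat\ell$ and $M_k=C(u_{k_1}+\log^2u_k)$. It gives $v_{k+1}/v_k=1+O(M_k/u_k)$. We also have $v_{k+1}/v_k\asymp1$, by Proposition \ref{rec}(1) and \eqref{Rbounds}. Hence $|\log v_{k+1}-\log v_k|\lesssim M_k/u_k$. We sum these bounds, using the geometric growth of $u_k$.
\end{proof}

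Applying the corollary with $\ell'=\ell$, $k_1=k_0$ and $k_2=\infty$, and recalling that $\delta_k\asymp s_k$, we obtain the scaling constant.

\begin{corollary}\label{kappa}
For every $f\in\Bimod$ the limit $\kappa=\kappa^+(f)$ exists in $(0,\infty)$, and $u_k=\kappa\,Q_{2k}+O(\log^2Q_{2k})$.
\end{corollary}

\section{The second order term}\label{second}

In this section $f\in\Bimod$ is fixed, $P(x)=x^{\ell-1}$, and the constants may depend on $f$. We compute $e_k$ up to a bounded error. In the criterion of Theorem \ref{thmA}, this precision matters when $\kappa^\pm=\theta^\pm$.

\subsection{The model}
In logarithmic coordinates, the map $z\mapsto1+tz^\ell$ becomes the increasing convex map
$$G_t(\xi)=\log(1+te^{\ell\xi}),\qquad\text{with}\quad G_t'=\ell(1-e^{-G_t}).$$
Given $b\geq1$ and $Y>0$, there is a unique $t=t_b(Y)>0$ such that $G_t^b(0)=Y$. For this $t$, the points $\zeta_j=G_t^j(0)$ increase with $j$, and we put
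$$\Phi_b(Y)=\log(G_t^b)'(0)=\sum_{j=1}^b\log\big(\ell(1-e^{-\zeta_j})\big).$$

\begin{definition}\label{defS}
Given $(\rho,\ell,\kappa)$, let $E_k=\sum_{j=0}^{k-1}\Phi_{a_{2j+2}}\big(\kappa(Q_{2j+2}-Q_{2j})\big)$. The sequence $S_n$ is defined by $S_{-1}=0$ and
$$S_{2k+1}=a_{2k+1}(S_{2k}+E_k)+\ell^{-a_{2k}}S_{2k-1},\qquad S_{2k+2}=\sigma_kS_{2k+1}+S_{2k},$$
where $S_0$ is the unique real number for which $S_{2k}/Q_{2k}\to\kappa$.
\end{definition}

Proposition \ref{exact} shows that $S_0$ is well defined whenever the triple comes from a map. By Theorem \ref{thmB}, whose proof does not use this section, every triple does.

\begin{lemma}\label{lip}
For $Y$ large one has $0\leq\Phi_b'(Y)\lesssim1/Y$, uniformly in $b$.
\end{lemma}

\begin{proof}
If $t\leq2^{-\ell}$, then $G_t$ preserves $[0,\log2]$. So $t_b(Y)>2^{-\ell}$. This gives $\zeta_1\gtrsim1$ and $\zeta_b\geq\ell\zeta_{b-1}-C$, whence $\zeta_b-\zeta_{b-1}\gtrsim Y$.

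Denote by a dot the derivative with respect to $Y$. We have $\dot t>0$ and $\dot\zeta_j>0$ for $j\geq1$, and by convexity
$$\dot\zeta_{j+1}\geq G_t'(\zeta_j)\,\dot\zeta_j\geq\frac{\zeta_{j+1}-\zeta_j}{\zeta_j-\zeta_{j-1}}\,\dot\zeta_j.$$
As $\dot\zeta_b=1$, we get $\dot\zeta_j\lesssim(\zeta_j-\zeta_{j-1})/Y$. Therefore
\[\Phi_b'(Y)=\sum_{j=1}^b\frac{\dot\zeta_j}{e^{\zeta_j}-1}\lesssim\frac1Y\sum_{j=1}^b(\zeta_j-\zeta_{j-1})e^{-\zeta_j}\leq\frac1Y.\qedhere\]
\end{proof}

\subsection{Comparison with the model}
The number $b$ of terms in \eqref{ek} is arbitrary, so a termwise comparison is not enough. The almost parabolic part of the orbit will be treated as a single block.

\begin{lemma}\label{passage}
For large $k$ one has $e_{k+1}-e_k=\Phi_b(Y)+O(s_k^{1/4})$, where $Y=\log(s_k/\delta_{k+1})$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_{k+1}$ and $\eta=s_k^{1/4}$.

\emph{Step 1: normal form.} By (A1), the function $\log\big(Df(c-x)/x^{\ell-1}\big)$ is Lipschitz near $0$. By Lemma \ref{odd} we can thus write $F'(x)=\ell Ax^{\ell-1}e^{\varphi(x)}$ on $[0,x_{b-1}]$, where $\varphi(0)=0$ and the variation of $\varphi$ on $[0,x]$ is $O(F(x))$. Then
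$$F(x)=\delta+Ax^\ell e^{\bar\varphi(x)},\qquad e^{\bar\varphi(x)}=\int_0^1\ell z^{\ell-1}e^{\varphi(zx)}\,dz,$$
and $\bar\varphi$ has the same two properties. Note that $F\leq\eta^4$ on $[0,x_{b-1}]$.

In the coordinate $\xi=\log(x/\delta)$, the map $F$ becomes $G(\xi)=\log(1+t_0e^{\ell\xi+\bar\varphi})$, with $t_0=A\delta^{\ell-1}\asymp e^{w_{k+1}}\gtrsim1$. It satisfies
\begin{equation}\label{G}
\log G'=\log\big(\ell(1-e^{-G})\big)+\varphi-\bar\varphi.
\end{equation}
Let $\xi_j=\log(x_j/\delta)$. Then $\xi_0=O(\eta^4)$ by Lemma \ref{even}, $\xi_b=Y$, and \eqref{ek} reads $e_{k+1}-e_k=\sum_{j<b}\log G'(\xi_j)$.

By induction on $j\geq1$, the point $\xi_j$ lies between the values of $G_t^j(0)$ at $t=t_0e^{\pm C\eta^4}$. Hence $t_b(Y)=t_0e^{O(\eta^4)}$. Put $H=G_{t_b(Y)}$ and $\zeta_j=H^j(0)$. We have $|G-H|\lesssim\eta^4$, $H(0)\gtrsim1$, and $H'\asymp1$ on $[-1,\infty)$.

\emph{Step 2: the two orbits are close.} Let $\xi_*$ be the point where $H'=1$. Then $\xi_*\leq C$ and
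\begin{equation}\label{H}
H'(\xi_*+y)=\frac{\ell e^{\ell y}}{\ell-1+e^{\ell y}}.
\end{equation}
So there is $\nu>0$ such that $H'\leq1-\nu\eta$ to the left of $\xi_*-\eta$, and $H'\geq1+\nu\eta$ to the right of $\xi_*+\eta$. Let $\Omega=[\xi_*-2\eta,\xi_*+2\eta]$. For large $k$, the point $Y$ lies to the right of $\Omega$. We have
\begin{equation}\label{gap}
H(\xi)-\xi\gtrsim\eta^2\quad\text{for }\xi\in[0,Y]\setminus\Omega.
\end{equation}
Indeed, $H$ has no fixed point in $[0,Y]$. If $\xi_*\geq0$, then $H(\xi_*)>\xi_*$ and \eqref{gap} follows by integrating \eqref{H}. If $\xi_*<0$, then $H(\xi)-\xi\geq H(0)\gtrsim1$ on $[0,Y]$.

Put $\epsilon_j=|\xi_j-\zeta_j|$, so that $\epsilon_0\lesssim\eta^4$ and $\epsilon_b=0$. If $\zeta_j$ lies to the left of $\Omega$ and $\epsilon_j\leq\eta$, then $\epsilon_{j+1}\leq(1-\nu\eta)\epsilon_j+C\eta^4$. If $\zeta_j$ lies to the right of $\Omega$ and $\epsilon_{j+1}\leq\eta/2$, then $|H(\xi_j)-H(\zeta_j)|\leq\eta$. This forces $\xi_j\geq\zeta_j-\eta$, and so $\epsilon_j\leq(\epsilon_{j+1}+C\eta^4)/(1+\nu\eta)$. A forward induction from $0$ and a backward induction from $b$ give $\epsilon_j\lesssim\eta^3$ whenever $\zeta_j\notin\Omega$. Since $H'\asymp1$, the same bound holds for the adjacent indices $j\pm1$.

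\emph{Step 3: the passage through $\Omega$.} Suppose that some $\zeta_j$ belongs to $\Omega$, and let $i\leq i'<b$ be the first and the last such indices. By Step 2, $\epsilon_j\lesssim\eta^3$ for $j\in\{i,i+1,i',i'+1\}$. Consecutive steps of the orbit $(\zeta_j)$ have comparable lengths, and the first one is $H(0)\gtrsim1$. So \eqref{gap} shows that $\zeta_{i+1}-\zeta_i$ and $\zeta_{i'+1}-\zeta_{i'}$ are $\gtrsim\eta^2$.

The map $G^{i'-i}$ sends $[\xi_i,\xi_{i+1}]$ onto $[\xi_{i'},\xi_{i'+1}]$. The logarithm of its distortion is at most the variation of $\log G'$ on $[\xi_i,\xi_{i'}]$, which is $O(\eta)$ by \eqref{G}. The same argument applies to $H$. Consequently
\begin{align*}
\sum_{i\leq j<i'}\log G'(\xi_j)&=\log\frac{\xi_{i'+1}-\xi_{i'}}{\xi_{i+1}-\xi_i}+O(\eta)\\
&=\log\frac{\zeta_{i'+1}-\zeta_{i'}}{\zeta_{i+1}-\zeta_i}+O(\eta)=\sum_{i\leq j<i'}\log H'(\zeta_j)+O(\eta).
\end{align*}

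\emph{Step 4: the other terms.} For each remaining index $j<b$ we have $\epsilon_{j+1}\lesssim\eta^3$. As $x_{j+1}=\eta^4e^{\xi_{j+1}-Y}$, formula \eqref{G} gives
$$|\log G'(\xi_j)-\log H'(\zeta_j)|\lesssim\eta^3e^{-\zeta_{j+1}}+x_{j+1}\lesssim\eta^3\big(e^{-\zeta_{j+1}}+e^{\zeta_{j+1}-Y}\big).$$
All these indices, except possibly one, satisfy $\zeta_j\notin\Omega$. By \eqref{gap}, the corresponding points $\zeta_{j+1}\in[0,Y]$ are at mutual distance $\gtrsim\eta^2$. The sum of the errors is therefore $O(\eta)$. Since $\Phi_b(Y)=\sum_{j<b}\log H'(\zeta_j)$, the lemma follows.
\end{proof}

\begin{proposition}\label{exact}
Let $\kappa=\kappa^+(f)$. The sequence $S_n(\rho,\ell,\kappa)$ is well defined, it satisfies \eqref{SQ}, and $u_k=S_{2k}+O(1)$.
\end{proposition}

\begin{proof}
By Corollary \ref{kappa}, the number $Y$ of Lemma \ref{passage} differs by $O(\log^2Q_{2k+2})$ from $\kappa(Q_{2k+2}-Q_{2k})\asymp Q_{2k+2}$. Lemmas \ref{lip} and \ref{passage} give
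$$e_{k+1}-e_k=E_{k+1}-E_k+O\Big(s_k^{1/4}+\frac{\log^2Q_{2k+2}}{Q_{2k+2}}\Big).$$
These errors are summable. Hence $e_k=E_k+O(1)$, and in particular $E_k=O(\log^2Q_{2k})$.

For any choice of $S_0$, Lemma \ref{linear} applies to the sequences $S_{2k}$, $\ell^{-a_{2k}}S_{2k-1}$, $S_{2k+1}$, with $M_k=C\log^2Q_{2k}$. It shows that $S_{2k}/Q_{2k}$ converges. Adding $t$ to $S_0$ adds $tQ_n$ to $S_n$, so exactly one choice of $S_0$ gives the limit $\kappa$.

For this choice, consider the differences $u_k-S_{2k}$, $w_k-\ell^{-a_{2k}}S_{2k-1}$ and $y_k-S_{2k+1}$. By \eqref{yk} and Proposition \ref{rec}(3), they satisfy the hypotheses of Lemma \ref{linear} with $M_k$ constant. Since $(u_k-S_{2k})/Q_{2k}\to0$, we obtain
$$\frac{|u_k-S_{2k}|}{Q_{2k}}\lesssim\sum_{j\geq k}\frac1{Q_{2j}}\lesssim\frac1{Q_{2k}}.$$
Finally, \eqref{SQ} follows from Corollary \ref{kappa}.
\end{proof}

\section{Prescribing the scaling constants}\label{realize}

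We fix $\rho^-<\rho^+$, $\ell^\pm$ and $\kappa_0^\pm$ as in Theorem \ref{thmB}.

\subsection{A family with negative Schwarzian derivative}
Let $\Gamma^\pm=(\ell^\pm-1)/2$. For parameters $|\gamma^\pm|\leq\Gamma^\pm$, $\tau\in[0,1]$, $s\in[0,1/2)$ and $\omega\in\mathbb{R}$, we set
$$\phi^\pm(y)=\operatorname{sgn}(y)\,|y|^{\ell^\pm-1}(y^2+\tau^2)^{\gamma^\pm/2},$$
$$\tilde f(x)=\omega+\frac1Z\int_0^x\phi^+(\sin\pi z)\,\phi^-\big(\sin\pi(z-s)\big)\,dz,$$
where $Z$ is the same integral taken over $[0,1]$. The functions $\phi^\pm$ are odd, increasing, and jointly continuous in $(y,\tau,\gamma^\pm)$. The integrand is $1$-periodic. The substitution $z\mapsto1-z$ gives
$$2Z=\int_0^1\phi^+(\sin\pi z)\Big[\phi^-\big(\sin\pi(z-s)\big)+\phi^-\big(\sin\pi(z+s)\big)\Big]\,dz,$$
and the bracket has the sign of $\sin\pi z\cos\pi s$. So $Z>0$, and $Z\to0$ uniformly as $s\to1/2$.

We obtain a continuous family of degree one circle maps. For $s=0$ they are homeomorphisms. For $s>0$ they satisfy (A1), with $c^+=0$ and $c^-=s$, because near each critical point $|Df|$ is a power of the distance times a positive analytic function. The critical orders are $\ell^\pm$ if $\tau>0$, and $\ell^\pm+\gamma^\pm>1$ if $\tau=0$. When $\tau>0$ and $\ell^\pm$ are even integers, $f$ is real analytic.

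Writing $y=\sin^2\pi x$, we have
$$\frac1{\pi^2}\frac{d^2}{dx^2}\log|\phi^\pm(\sin\pi x)|=-\frac{\ell^\pm-1}y+\gamma^\pm\frac{\tau^2(1-2y)-y}{(y+\tau^2)^2}\leq-\frac{\ell^\pm-1-|\gamma^\pm|}y<0.$$
Hence the Schwarzian derivative $(\log|Df|)''-\frac12\big((\log|Df|)'\big)^2$ is negative. By Singer's theorem \cite[Section II.6]{MS}, a periodic orbit which is not hyperbolic repelling attracts a critical point. This is impossible under (A2), since the orbits of $c^\pm$ then have irrational rotation numbers. So the maps of the family with $s>0$ which satisfy (A2) belong to $\Bimod$.

The endpoints $\rho^\pm(f)$ of the rotation interval are the rotation numbers of the upper and lower maps. They are therefore continuous in the parameters, and
$$|\rho^+(f)-\omega|\leq1,\qquad|\rho^-(f)-\tilde f(s)+s|\leq1.$$
As $s\to1/2$, the difference $\omega-\tilde f(s)$ tends to infinity uniformly. We can thus fix $\bar s<1/2$ such that $\rho^+(f)-\rho^-(f)>\rho^+-\rho^-$ whenever $s=\bar s$. We let $(\gamma^-,\gamma^+,s,\omega)$ vary in the box
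$$\Pi=[-\Gamma^-,\Gamma^-]\times[-\Gamma^+,\Gamma^+]\times[0,\bar s]\times[\rho^+-2,\rho^++2].$$
Let $\mathcal{F}\subset\Pi\times[0,1]$ be the compact set of parameters, including $\tau$, for which the rotation interval is $[\rho^-,\rho^+]$. Let $\mathcal{F}_\tau\subset\Pi$ be its slices. On $\mathcal{F}$ the parameter $s$ does not vanish, so it is bounded away from zero.

\subsection{Uniform estimates}

\begin{lemma}\label{unif}
The maps of $\mathcal{F}$ with $\tau>0$ satisfy (H1) and (H2), with $\ell=\ell^+$ and $\ell'=\ell^++\gamma^+$. The data and the integer $k_0$ can be chosen independently of the parameters.
\end{lemma}

\begin{proof}
Property (H1) is read on the formula for $Df$, since $(\sin^2\pi x+\tau^2)^{1/2}\asymp\max\{x,\tau\}$ for $0<x\leq1/4$.

For (H2) we follow the extension argument of \cite[Proposition 3.1]{CGP}. Let $(z,z')$ be the maximal interval around $c_{-n}$ on which $D\tilde f^n\neq0$. Its iterates of order $0,\dots,n-1$ lie in the arc $(c^-,c^+)$, since those of $c_{-n}$ do. So one of them has $c^+$ as right endpoint, and one of them has $c^-$ as left endpoint. Hence $f^n(z')\notin\II^+$ and $f^n(z)\notin\II^-$, and $\tilde f^n((z,z'))$ contains the lift of $[d^-,d^+]$ around $\tilde f^n(c_{-n})$. By compactness, the arcs $[d^-,c]$ and $[c,d^+]$ have length at least $2r$ for some uniform $r>0$. Now (H2) follows from the Koebe principle for maps with negative Schwarzian derivative \cite[Section IV.1]{MS}.

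Finally, the functions $\delta_k=p_{2k-1}-\tilde f^{q_{2k-1}}(0)$ are continuous on $\mathcal{F}$. By Lemma \ref{denjoy} they decrease to zero at every point, including those with $\tau=0$. By Dini's theorem the convergence is uniform, which gives $k_0$.
\end{proof}

\begin{lemma}\label{faces}
If $\tau>0$ is small enough, then $\kappa^\pm$ is continuous on $\mathcal{F}_\tau$. Moreover $\kappa^\pm<\kappa_0^\pm$ where $\gamma^\pm=\Gamma^\pm$, and $\kappa^\pm>\kappa_0^\pm$ where $\gamma^\pm=-\Gamma^\pm$.
\end{lemma}

\begin{proof}
Conjugation by $x\mapsto s-x$ exchanges the roles of $\phi^+$ and $\phi^-$, so it is enough to consider $\kappa^+$. By Lemma \ref{unif}, the constants of Proposition \ref{rec} and Corollary \ref{ratio} are uniform. In particular each $u_k$ is bounded independently of the parameters. So for small $\tau$ there is a largest $m\geq k_0$ such that $s_m\geq\tau$, and $m\to\infty$ uniformly as $\tau\to0$.

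We have $P(x)=x^{\ell'-1}$ for $x\geq\tau$, while $P$ is proportional to $x^{\ell-1}$ for $x\leq\tau$. We apply Corollary \ref{ratio} between $k_0$ and $m$ with the exponent $\ell'$, and between $m+1$ and $\infty$ with the exponent $\ell$. This gives
$$u_m\asymp Q_{2m}(\rho,\ell'),\qquad\kappa^+\asymp\frac{u_{m+1}}{Q_{2m+2}(\rho,\ell)}.$$
At the one remaining level, $u_{m+1}/u_m\asymp a_{2m+1}\asymp Q_{2m+2}(\rho,\ell)/Q_{2m}(\rho,\ell)$. Therefore
$$\kappa^+\asymp\frac{Q_{2m}(\rho,\ell+\gamma^+)}{Q_{2m}(\rho,\ell)}.$$
By Lemma \ref{compare}, as $\tau\to0$ this tends uniformly to $0$ where $\gamma^+=\Gamma^+$, and to $\infty$ where $\gamma^+=-\Gamma^+$.

Now fix $\tau$. Since $u_m\leq\log(1/\tau)$, the integer $m$ is bounded on $\mathcal{F}_\tau$, and so is $u_{m+1}$. By Corollary \ref{ratio}, the continuous functions $-\log\delta_k/Q_{2k}$ converge to $\kappa^+$ uniformly on $\mathcal{F}_\tau$.
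\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Fix $\tau$ as in Lemma \ref{faces}. By Tietze's theorem, $\kappa^\pm-\kappa_0^\pm$ extends from $\mathcal{F}_\tau$ to a continuous function $\chi^\pm$ on $\Pi$ which is non-positive on the face $\gamma^\pm=\Gamma^\pm$ and non-negative on the opposite face. (One extends it first to these two faces, and then to $\Pi$.) The function $\rho^+(f)-\rho^-(f)-(\rho^+-\rho^-)$ has opposite signs on the faces $s=0$ and $s=\bar s$. The function $\rho^+(f)-\rho^+$ has opposite signs on the faces $\omega=\rho^+\pm2$.

By the Poincar\'e--Miranda theorem, these four functions have a common zero in $\Pi$. The vanishing of the last two means that this point belongs to $\mathcal{F}_\tau$. The vanishing of $\chi^\pm$ then means that $\kappa^\pm(f)=\kappa_0^\pm$. \qed

\section{Proof of Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}}\label{proofs}

\subsection{Proof of Theorem \ref{thmA}}
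Corollary \ref{kappa} and Proposition \ref{exact}, applied to $f$ and to $f^*$, give the existence of $\kappa^\pm$ and the estimate $\delta_k\asymp e^{-S_{2k}}$. The criterion then follows from Theorem \ref{cgp}.

By \eqref{SQ}, the logarithm of the general term of $\mathcal{B}(\rho,\ell,\kappa)$ is
$$Q_{2k}\Big(\frac{\log q_{2k}}{Q_{2k}}-\kappa+o(1)\Big),$$
and $Q_{2k}\geq(1+1/\ell)^k$. So the series converges if $\kappa>\theta_\ell(\rho)$, and its terms are unbounded if $\kappa<\theta_\ell(\rho)$. \qed

\subsection{Proof of Theorem \ref{thmC}}
Assertions (1) and (3) follow from Theorem \ref{thmA}, since $0<\kappa^\pm<\infty$. In case (2), Theorem \ref{thmB} provides a map with $\kappa^-=\kappa^+=2\Theta$, which is stochastic, and a map with $\kappa^-=\kappa^+=\Theta/2$, which is not. It remains to study Diophantine numbers. We put $\beta_c=1/(\ell-1)$.

\subsubsection{}
Let $\rho$ be Diophantine with exponent $\beta<\beta_c$, and set $\vartheta_k=\log q_{2k}/Q_{2k}$. Choose $\beta'\in(\beta,\beta_c)$, and $b_0$ such that $\sigma_k\geq\beta'$ whenever $b\geq b_0$. Note that $\log q_{2k+1}\leq\log q_{2k}+\log(a+1)$ and that $\log(a+1)\lesssim R_k$.

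If $b\geq b_0$, we use $\log q_{2k+2}\leq(1+\beta)\log q_{2k+1}+C$ and $R_k\geq1+\beta'$. If $b<b_0$, we use $\log q_{2k+2}\leq\log q_{2k+1}+\log b_0$ and $R_k\geq1+1/\ell$. In both cases
$$\vartheta_{k+1}\leq\max\Big\{\frac{1+\beta}{1+\beta'},\frac\ell{\ell+1}\Big\}\,\vartheta_k+\frac C{Q_{2k}}.$$
Hence $\vartheta_k\to0$, that is, $\theta_\ell(\rho)=0$.

\subsubsection{}
Let now $\beta\geq\beta_c$, and define $\rho$ by $a_{2k+1}=1$ and $a_{2k+2}=\lceil q_{2k+1}^\beta\rceil$. This number is Diophantine with exponent $\beta$. We have $0\leq\log q_{2k+2}-(1+\beta)\log q_{2k}\leq C$, so that $\log q_{2k}\asymp(1+\beta)^k$. By \eqref{RT} and \eqref{Rbounds}, $R_k=1+\beta_c+O(\ell^{-a_{2k}}+\ell^{-a_{2k+2}})$. Thus, for some $A>0$,
\begin{equation}\label{Qex}
Q_{2k}=A(1+\beta_c)^k+O(1).
\end{equation}
It follows that $0<\theta_\ell(\rho)<\infty$ if $\beta=\beta_c$, and that $\theta_\ell(\rho)=\infty$ if $\beta>\beta_c$. \qed

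\begin{remark}
At $\kappa=\theta_\ell(\rho)$ the series $\mathcal{B}$ may converge or diverge. Take $a_{2k+1}=1$, fix a sign, and choose $a_{2k}$ so that $\log q_{2k}=(1+\beta_c)^k\pm k^3+O(1)$. Then \eqref{Qex} holds and $\theta_\ell(\rho)=1/A$. For this value of $\kappa$, \eqref{SQ} shows that the general term of $\mathcal{B}$ is $\exp(\pm k^3+O(k^2))$.
\end{remark}

\subsection{Proof of Theorem \ref{thmD}}
We use Section \ref{geom} with $P(x)=x^{\ell-1}$. By Proposition \ref{rec} and Corollary \ref{kappa}, we have $w_k=\ell^{-a_{2k}}y_{k-1}+O(1)$ and $y_{k-1}\asymp u_k\asymp Q_{2k}$. So the arithmetic condition of the theorem is equivalent to $w_k\to\infty$. Put $\Delta_n=Df^n(c_1)=\prod_{i=1}^nDf(c_i)>0$.

\subsubsection{}
We have $\Delta_{q_{2k-1}}=\Lambda_k\,Df(c-\delta_k)\asymp e^{w_k}$. Hence $\Delta_n\to\infty$ implies $w_k\to\infty$.

\subsubsection{}
Conversely, assume that $w_k\to\infty$. Let $q_{2k-1}\leq n<q_{2k+1}$, with $k$ large. We write $n=j+n'$, where $j=q_{2k-1}+lq_{2k}$, $0\leq l<a$ and $0\leq n'<q_{2k}$. By Lemma \ref{even}, $Df^{q_{2k}}\geq1$ on $[c_{q_{2k-1}},c_{-q_{2k}}]$, and therefore $\Delta_j\geq\Lambda_k\,Df(c_j)\gtrsim e^{w_k}$.

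The arcs $[c_{j+i},c_i]$, $1\leq i\leq n'$, project under $h$ into the arcs $[i\rho-\alpha_{2k-1},i\rho]$. By \eqref{best}, they avoid $\II^+$ and have disjoint interiors. By (A1), the function $D^2f/Df$ is bounded above outside $\II^+$, since it tends to $-\infty$ on the left of $c$. Consequently
$$\sum_{i=1}^{n'}\big(\log Df(c_i)-\log Df(c_{j+i})\big)\leq C,$$
which gives $\Delta_n\gtrsim\Delta_j\Delta_{n'}\gtrsim e^{w_k}\Delta_{n'}$. For large $n$ we thus have $\Delta_n\geq\Delta_{n'}$ with $n'<n$, so $\inf_n\Delta_n>0$ by induction. The same inequality now gives $\Delta_n\gtrsim e^{w_k}$, which tends to infinity.

\subsubsection{}
For almost every $\rho$ one has $\log q_n=O(n)$ and, by the Borel--Bernstein theorem, $a_{2k}\geq k\log k$ for infinitely many $k$ (see \cite{Kh}). Since $Q_n\leq q_n$, this gives $\liminf_k\ell^{-a_{2k}}Q_{2k}=0$ for every $\ell>1$. The bound on $q_n$ also gives $\theta_\ell(\rho)=0$. We conclude by applying these facts to $\rho^+$ and to $-\rho^-$, together with Theorem \ref{thmC}. \qed

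\end{document}
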